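\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Radius of manifolds with convex boundary]{The radius of manifolds with positive Ricci curvature and convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. Deng and V. Kapovitch asked whether a non-collapsed $\mathrm{RCD}(n-1,n)$ space with non-empty boundary can have radius larger than $\pi/2$. We show that it can, in every dimension $n\geq3$, and that this already happens for smooth metrics arbitrarily close to the round hemisphere. We also prove that the supremum of the radius over all $n$-manifolds with $\Ric\geq n-1$ and convex boundary is $\pi-c_n/n$, where $c_n$ lies between two positive universal constants.
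\end{abstract}

\maketitle

\section{Introduction}

The radius of a compact metric space $(X,d)$ is the smallest radius of a closed ball that covers it, that is,
\[
\rad X=\min_{y\in X}\ecc(y),\qquad\text{where}\qquad \ecc(y)=\max_{x\in X}d(x,y).
\]
We are interested in compact, connected Riemannian manifolds $(M,g)$ of dimension $n$ such that
\begin{equation}\label{hyp}
\Ric\geq n-1,\qquad \partial M\neq\emptyset,\qquad \mathrm{II}\geq0,
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $\partial M$ with respect to the outer normal. The model is the unit hemisphere $\Sph^n_+$, whose radius is $\pi/2$. Manifolds satisfying \eqref{hyp} are the smooth examples of non-collapsed $\mathrm{RCD}(n-1,n)$ spaces with boundary; see \cite{DG}, \cite{Han}, and \cite{BNS} for the general theory of such boundaries.

Under a sectional curvature bound the hemisphere is extremal. An Alexandrov space of curvature at least $1$ with non-empty boundary has radius at most $\pi/2$, by the radius sphere theorem of K. Grove and P. Petersen, \cite{GP}. A covering ball of radius $\pi/2$ is also the starting point of A. Petrunin's solution of Lytchak's problem on the largest possible volume of the boundary, \cite[\S3.3.5]{Pe}. Under \eqref{hyp} the picture is mixed. F. Hang and X. Wang, \cite{HW}, proved that $M=\Sph^n_+$ if $\partial M$ is the unit sphere. On the other hand, F. Li and Y. Zhao, \cite{LZ}, building on work of J. Zhu, \cite{Zhu}, showed that the hemisphere does not minimize the first eigenvalue of the boundary.

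As for the radius, Myers' theorem gives $\rad M\leq\pi$. T. Colding's sphere theorem, \cite{Co}, in the version for $\mathrm{RCD}$ spaces due to S. Honda and I. Mondello, \cite{HM}, improves this to $\rad M\leq\pi-\varepsilon(n)$ for some unspecified $\varepsilon(n)>0$. After extending Petrunin's estimate to every curvature bound and radius, Q. Deng and V. Kapovitch asked in \cite[\S1.1]{DK} whether a non-collapsed $\mathrm{RCD}(n-1,n)$ space with non-empty boundary can have radius larger than $\pi/2$. For $n=2$ it cannot, because such a space is an Alexandrov space, \cite{LS}. Our first result answers the question in all higher dimensions.\smallskip

\noindent\textbf{Notation.} Throughout, $m=n-1$. We write $\Sph^k(a)$ for the round sphere of radius $a$, $\Sph^k=\Sph^k(1)$, and $|N|$ for the volume of a Riemannian manifold $N$. On a manifold $M$ as in \eqref{hyp}, $\mu$ is the Riemannian measure normalized by $\mu(M)=1$, and $\rho$ is the distance from $\partial M$.\medskip

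\begin{theorem}\label{th_ex}
For every $n\geq3$ there is a smooth family $g_\tau$ of metrics on $\Sph^n_+$, with $g_0$ the round metric, such that for all small $\tau>0$ the boundary is totally geodesic,
\[
\Ric_{g_\tau}>(n-1)g_\tau,\qquad\text{and}\qquad \rad(\Sph^n_+,g_\tau)>\frac{\pi}{2}.
\]
\end{theorem}

It is then natural to ask how large the radius can be. The next theorem gives an explicit value of $\varepsilon(n)$. It bounds the average of $\ecc$, and not only its minimum.

\begin{theorem}\label{th_gap}
Let $(M,g)$ be a compact, connected manifold of dimension $n\geq3$ satisfying \eqref{hyp}. Then
\[
\rad M\leq\int_M\ecc\,d\mu\leq\pi-\frac{1}{15000\,n}.
\]
\end{theorem}

Comparison with a product of spheres shows that the dependence on the dimension is optimal.

\begin{corollary}\label{coro}
For $n\geq3$, let $R_n$ be the supremum of $\rad M$ over all compact, connected $n$-manifolds satisfying \eqref{hyp}. Then $R_n>\pi/2$ and
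\[
\pi-\frac5n\leq R_n\leq\pi-\frac{1}{15000\,n}.
\]
\end{corollary}

We have not tried to optimize the numerical constants, and the exact value of $R_n$ is not determined here. The upper bound is proved for smooth manifolds only. Remark \ref{rem_area} records a consequence for another question of \cite{DK}, on the volume of the boundary.

\section{Proof of the existence theorem}

Let $k=n-2\geq1$ and write the points of $\Sph^n\subset\mathbb{R}^{k+1}\times\mathbb{R}^2$ as
\[
(z,\zeta)=\big(\sin s\cdot\xi,\ \cos s\cdot(\cos\theta,\sin\theta)\big),\qquad 0\leq s\leq\frac\pi2,\quad\xi\in\Sph^k.
\]
The round metric is $g_0=ds^2+\sin^2s\,g_{\Sph^k}+\cos^2s\,d\theta^2$. We take $\Sph^n_+=\{\zeta_2\geq0\}$. The great circle $\{s=0\}$ passes through the pole $o$ of this hemisphere, at $\theta=\pi/2$, and meets the equator at two antipodal points $x_+$ and $x_-$.

We shall lengthen this circle while increasing the Ricci curvature. As in \cite{Zhu} and \cite{LZ}, it is enough to do so to first order, although our deformation is not conformal. The idea is to stretch the $\theta$-direction and to shrink the $\Sph^k$-directions by the same logarithmic function of $s$. The two changes have singular effects on the curvature which cancel or have the favourable sign. Thus the gain in length can be made large, while the loss in curvature stays bounded and is recovered by a rescaling.

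\begin{proof}[Proof of Theorem \ref{th_ex}]
Fix $\varepsilon=1/10$ and set
\[
\Lambda(s)=\frac12\log\Big(1+\frac{\sin^2s}{\varepsilon^2}\Big),\qquad L=\Lambda\Big(\frac\pi2\Big)=\frac12\log101>2.
\]
Define
\[
\hat g_\tau=ds^2+h^2g_{\Sph^k}+f^2d\theta^2,\qquad h=e^{-\tau\Lambda/k}\sin s,\qquad f=e^{\tau(L-\Lambda)}\cos s,
\]
and $g_\tau=e^{-4\tau}\hat g_\tau$. We have
\[
\hat g_\tau-g_0=\frac{e^{-2\tau\Lambda/k}-1}{|z|^2}\,\sin^4s\,g_{\Sph^k}+\frac{e^{2\tau(L-\Lambda)}-1}{|\zeta|^2}\,\cos^4s\,d\theta^2.
\]
The tensors
\[
\sin^4s\,g_{\Sph^k}=|z|^2|dz|^2-(z\cdot dz)^2,\qquad \cos^4s\,d\theta^2=|\zeta|^2|d\zeta|^2-(\zeta\cdot d\zeta)^2
\]
are smooth on $\Sph^n$. So are the two quotients, because $\Lambda$ is a smooth function of $|z|^2=1-|\zeta|^2$ which equals $0$ at $z=0$ and $L$ at $\zeta=0$. Hence $g_\tau$ is a smooth family of metrics on $\Sph^n$. The reflection $\theta\mapsto-\theta$ is an isometry of each of them, so $\partial\Sph^n_+$ is totally geodesic.

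For $0<s<\pi/2$, the Ricci tensor of the doubly warped product $\hat g_\tau$ is diagonal. Its eigenvalues in the directions of $s$, $\theta$ and $\Sph^k$ are, respectively,
\begin{align*}
r_1&=-k\frac{h''}{h}-\frac{f''}{f},\qquad\qquad r_2=-\frac{f''}{f}-k\frac{h'f'}{hf},\\
r_3&=-\frac{h''}{h}+(k-1)\frac{1-h'^2}{h^2}-\frac{h'f'}{hf}.
\end{align*}
Put $q=\Lambda'=\sin s\cos s/(\varepsilon^2+\sin^2s)$, so that
\[
\frac{h'}{h}=\cot s-\frac{\tau q}{k},\qquad \frac{f'}{f}=-\tan s-\tau q.
\]
Denoting by a dot the derivative with respect to $\tau$ at $\tau=0$, we find
\begin{align*}
\Big(\frac{h''}{h}\Big)^{\!\cdot}&=-\frac{q'+2q\cot s}{k}, &
\Big(\frac{f''}{f}\Big)^{\!\cdot}&=-q'+2q\tan s,\\
\Big(\frac{h'f'}{hf}\Big)^{\!\cdot}&=-q\cot s+\frac{q\tan s}{k}, &
\Big(\frac{1-h'^2}{h^2}\Big)^{\!\cdot}&=\frac2k\Big(\frac{\Lambda}{\sin^2s}+q\cot s\Big).
\end{align*}
Since $q\geq0$ and $\Lambda\geq0$, it follows that
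\begin{align*}
\dot r_1&=2(q'+q\cot s)-2q\tan s,\\
\dot r_2&=(q'+q\cot s)+(k-1)q\cot s-3q\tan s,\\
\dot r_3&\geq\frac1k\big((q'+q\cot s)-q\tan s\big).
\end{align*}
Moreover,
\[
q\tan s=\frac{\sin^2s}{\varepsilon^2+\sin^2s}\leq1,\qquad
q'+q\cot s=\frac{2\varepsilon^2\cos^2s}{(\varepsilon^2+\sin^2s)^2}-q\tan s\geq-1.
\]
Therefore $\dot r_i\geq-4$ for $i=1,2,3$. The Ricci eigenvalues of $g_\tau$ are $e^{4\tau}r_i$, and their derivatives at $\tau=0$ are at least $4(n-1)-4\geq4$. This says that
\[
\big(\Ric_{g_\tau}-(n-1)g_\tau\big)^{\cdot}\geq4g_0
\]
on a dense subset of $\Sph^n$, hence everywhere. By compactness, $\Ric_{g_\tau}>(n-1)g_\tau$ for all small $\tau>0$.

It remains to estimate the radius. Let $d_\tau$ be the distance of $(\Sph^n,g_\tau)$. It does not exceed the intrinsic distance of $(\Sph^n_+,g_\tau)$. So, if the conclusion were false, there would be $\tau_j\downarrow0$ and $y_j\in\Sph^n_+$ with
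\begin{equation}\label{contra}
d_{\tau_j}(y_j,x)\leq\frac\pi2\qquad\text{for all }x\in\partial\Sph^n_+.
\end{equation}
In the round metric, the largest distance from $y_j$ to a point of the equator is $\pi/2+d_0(y_j,o)$. Since $d_{\tau_j}\to d_0$ uniformly, \eqref{contra} forces $y_j\to o$.

Let $\gamma_j^\pm:[0,1]\to\Sph^n$ be minimizing $g_{\tau_j}$-geodesics from $y_j$ to $x_\pm$. After passing to a subsequence, they converge in $C^1$ to minimizing round geodesics from $o$ to $x_\pm$. These are unique, and they are arcs of length $\pi/2$ of the circle $\{s=0\}$. A vector $v$ tangent to that circle has $|v|_{g_\tau}=e^{\tau(L-2)}|v|_{g_0}$. Expanding the length functional in $\tau$, we get
\begin{align*}
d_{\tau_j}(y_j,x_\pm)&=\operatorname{Length}_{g_0}(\gamma_j^\pm)+\tau_j\int_0^1\frac{\dot g\big((\gamma_j^\pm)',(\gamma_j^\pm)'\big)}{2\,|(\gamma_j^\pm)'|_{g_0}}+O(\tau_j^2)\\
&\geq d_0(y_j,x_\pm)+\frac\pi2(L-2)\tau_j+o(\tau_j).
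\end{align*}
Now $d_0(y_j,x_+)+d_0(y_j,x_-)=\pi$, because $x_+$ and $x_-$ are antipodal. Adding the two inequalities gives
\[
d_{\tau_j}(y_j,x_+)+d_{\tau_j}(y_j,x_-)\geq\pi+\pi(L-2)\tau_j+o(\tau_j)>\pi
\]
for large $j$, against \eqref{contra}.
\end{proof}

\begin{remark}
The sectional curvatures of $g_\tau$ tend to $1$ as $\tau\to0$. Thus the bound $\rad M\leq\pi/2$, which holds when $\sec\geq1$, cannot be recovered by adding to \eqref{hyp} a pinching condition $|\sec-1|\leq\eta$, however small $\eta>0$ is.
\end{remark}

\section{The case of manifolds with almost maximal radius}

In this section we prove Theorem \ref{th_gap} and Corollary \ref{coro}. Let $H(x,y,t)$ be the Neumann heat kernel of $M$ with respect to $\mu$, and let $P_t$ be the corresponding semigroup. For $t>0$ the kernel is smooth, positive and symmetric on $M\times M$, and $P_t1=1$. We use three known consequences of \eqref{hyp}.

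\begin{itemize}
\item[(A)] Any two interior points of $M$ are joined by a minimizing geodesic contained in the interior, \cite{BGS}. Hence the usual comparison theory applies around an interior point. In particular $\operatorname{diam}M\leq\pi$, polar coordinates cover a set of full measure, and the polar volume density satisfies $\partial_r\log J\leq m\cot r$.
\item[(B)] Normal coordinates from $\partial M$, taken up to the cut distance, cover a set of full measure. The cut distance is at most $\pi/2$, and the volume density satisfies $\partial_\rho\log J\leq-m\tan\rho$; see \cite{HK}, \cite{Ka}.
\item[(C)] For every smooth $f$ one has $|\nabla P_tf|^2\leq e^{-2mt}P_t|\nabla f|^2$; see \cite{Qi} and \cite[Chapter 3]{FYW}.
\end{itemize}

The plan is the following. We transplant the first eigenfunction of the sphere to $M$ by setting $F_y=\cos d(\cdot,y)$. As in the comparison theory of J. Cheeger and S.-T. Yau, \cite{CY}, this produces a subsolution, so $P_tF_y(y)\geq e^{-nt}$. If $y$ has an almost antipodal point, then almost equality holds. On the other hand, the speed at which the average of $P_tF_y(y)$ can decrease is controlled by the trace of the Fisher information tensor of $H$. At the boundary this tensor has a zero eigenvalue, and the loss of one direction out of $n$ gives the gap of order $1/n$. The use of the trace defect of this tensor to count missing dimensions is taken from J. Ge's work on Gromov's volume growth conjecture, \cite{Ge}. We prove below the properties of the tensor that we need.

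\begin{proof}[Proof of Theorem \ref{th_gap}]
Set
\[
\delta=\pi-\int_M\ecc\,d\mu,\qquad a(t)=\int_M\int_MH(x,y,t)\cos d(x,y)\,d\mu(x)\,d\mu(y).
\]
We have to show that $\delta\geq1/(15000\,n)$. Note that $a(t)\to1$ as $t\to0$.\smallskip

\emph{Step 1.} We claim that
\begin{equation}\label{twosided}
e^{-nt}\leq a(t)\leq e^{-nt}+\delta.
\end{equation}
Let $y$ be an interior point and let $\varphi\geq0$ be smooth on $M$. Consider a geodesic issuing from $y$, up to the time $\ell\leq\pi$ at which it stops minimizing or reaches $\partial M$. By (A),
\[
-\int_0^\ell\sin r\,\partial_r\varphi\,J\,dr=-\big[\varphi J\sin r\big]_0^\ell+\int_0^\ell\varphi\,\partial_r(J\sin r)\,dr\leq n\int_0^\ell\varphi\cos r\,J\,dr.
\]
Integrating over the initial directions gives
\[
\int_M\langle\nabla F_y,\nabla\varphi\rangle\,d\mu\leq n\int_MF_y\,\varphi\,d\mu.
\]
With $\varphi=H(x,\cdot,t)$, which satisfies the Neumann condition, this reads $\partial_tP_tF_y\geq-nP_tF_y$. Therefore
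\begin{equation}\label{subsol}
P_tF_y\geq e^{-nt}F_y.
\end{equation}
By continuity, \eqref{subsol} holds for every $y\in M$. Evaluating it at $y$ and integrating proves the first inequality in \eqref{twosided}.

Next, given $y$, choose $y^*$ with $d(y,y^*)=\ecc(y)$. For any $x$, the numbers $\alpha=d(x,y)$ and $\beta=d(x,y^*)$ lie in $[0,\pi]$ and satisfy $\alpha+\beta\geq\ecc(y)$. Hence
\[
F_y(x)+F_{y^*}(x)=2\cos\frac{\alpha+\beta}{2}\cos\frac{\alpha-\beta}{2}\leq2\cos\frac{\ecc(y)}{2}\leq\pi-\ecc(y).
\]
Applying $P_t$, and using \eqref{subsol} for $y^*$ together with $F_{y^*}\geq-1$, we obtain
\[
P_tF_y(y)\leq\pi-\ecc(y)+e^{-nt}.
\]
Integration in $y$ completes the proof of \eqref{twosided}.\smallskip

\emph{Step 2.} For $e\in T_xM$ define
\[
G_{x,t}(e,e)=\int_M\frac{\langle\nabla_xH(x,y,t),e\rangle^2}{H(x,y,t)}\,d\mu(y),\qquad Q(x,t)=\operatorname{tr}G_{x,t},
\]
and let
\[
b(t)=\frac{m}{e^{2mt}-1},\qquad\text{so that}\qquad b'=-2b^2-2mb.
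\]
From (C) we get the standard reverse Poincar\'e inequality, see \cite{BGL}:
\begin{align*}
P_t(f^2)-(P_tf)^2&=2\int_0^tP_s|\nabla P_{t-s}f|^2\,ds\\
&\geq2|\nabla P_tf|^2\int_0^te^{2ms}\,ds=\frac{|\nabla P_tf|^2}{b(t)}.
\end{align*}
Fix $x$, $t$ and a unit vector $e\in T_xM$, and take $f(y)=\langle\nabla_x\log H(x,y,t),e\rangle$. Then
\[
P_tf(x)=0,\qquad P_t(f^2)(x)=\langle\nabla P_tf(x),e\rangle=G_{x,t}(e,e),
\]
and it follows that $G_{x,t}(e,e)\leq b(t)$. Thus $Q\leq nb$ on $M$. At a boundary point $G_{x,t}$ vanishes in the normal direction, by the Neumann condition, so there $Q\leq(n-1)b$. In terms of the function
\[
w=n-\frac Qb,
\]
we have shown that
\begin{equation}\label{wbounds}
0\leq w\leq n\ \text{ on }M,\qquad w\geq1\ \text{ on }\partial M.
\end{equation}

\emph{Step 3.} We now carry the second inequality in \eqref{wbounds} into the interior, and prove that
\begin{equation}\label{wlower}
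w(x,t)\geq\Big(1-\frac{\rho(x)}{\sqrt{2t}}\Big)_+^2.
\end{equation}
All space derivatives below are taken in $x$. Bochner's formula gives
\[
(\partial_t-\Delta)\frac{|\nabla H|^2}{H}=-2H\Big(|\operatorname{Hess}\log H|^2+\Ric(\nabla\log H,\nabla\log H)\Big).
\]
Since $\int_MH\,d\mu(y)=1$, we have $\int_MH\Delta\log H\,d\mu(y)=-Q$. Integrating the formula in $y$ and using the Cauchy--Schwarz inequality, we get
\[
(\partial_t-\Delta)Q\leq-\frac2nQ^2-2mQ.
\]
Consequently, by the equation for $b$ and \eqref{wbounds},
\[
(\partial_t-\Delta)w\geq\frac{2Q^2}{nb}-2Q=-\frac{2Q}{n}\,w\geq-2bw.
\]
The function $E(t)=1-e^{-2mt}$ satisfies $E'=2bE$. Hence $v=Ew$ obeys
\begin{equation}\label{super}
(\partial_t-\Delta)v\geq0,\qquad v\geq0\ \text{ on }M,\qquad v\geq E\ \text{ on }\partial M.
\end{equation}

Fix $T>0$ and consider, for $0<t\leq T$,
\[
\psi=A\,\chi^2,\qquad\text{where}\qquad\chi=\big(\sqrt{2t}-\rho\big)_+,\qquad A=\frac{E(T)}{2T}.
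\]
As $E$ is concave and $E(0)=0$, on $\partial M$ we have $\psi=2At\leq E(t)\leq v$. So $\phi=(\psi-v)_+$ is a Lipschitz function vanishing on $\partial M$.

By (B), the volume density is non-increasing along the normal geodesics. An integration by parts along them shows that $\int_M\langle\nabla\rho,\nabla\eta\rangle\,d\mu\geq0$ for every Lipschitz $\eta\geq0$ vanishing on $\partial M$. We use this with $\eta=\chi\phi$, and recall that $|\nabla\rho|=1$ almost everywhere:
\begin{align*}
\int_M\langle\nabla\psi,\nabla\phi\rangle\,d\mu&=-2A\int_M\langle\nabla\rho,\nabla(\chi\phi)\rangle\,d\mu-2A\int_{\{\chi>0\}}\phi\,d\mu\\
&\leq-2A\int_{\{\chi>0\}}\phi\,d\mu\leq-\int_M\phi\,\partial_t\psi\,d\mu.
\end{align*}
The last inequality holds because $\partial_t\psi=2A\chi/\sqrt{2t}$ and $\chi\leq\sqrt{2t}$. Combining this with \eqref{super}, tested against $\phi$, yields
\[
\frac12\frac{d}{dt}\int_M\phi^2\,d\mu=\int_M\phi\,\partial_t(\psi-v)\,d\mu\leq-\int_M|\nabla\phi|^2\,d\mu\leq0.
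\]
Since $0\leq\phi\leq\psi\leq2At\to0$ as $t\to0$, we conclude that $\phi\equiv0$. At $t=T$ this is \eqref{wlower}, and $T$ was arbitrary.\smallskip

\emph{Step 4.} Let $\overline w(t)=\int_Mw(\cdot,t)\,d\mu$. We claim that
\begin{equation}\label{wmean}
\overline w(t)\geq\frac27\sqrt{nt}\qquad\text{for }0<nt\leq\frac12.
\end{equation}
By (B) and the inequality $\tan r\geq r$, the distribution of $\rho$ under $\mu$ has a non-increasing density with respect to the probability measure $\sqrt{2m/\pi}\,e^{-mr^2/2}dr$ on $[0,\infty)$. The right-hand side of \eqref{wlower} is also a non-increasing function of $\rho$. Put $\lambda=\sqrt{2mt}\leq1$. Chebyshev's inequality for monotone functions gives
\begin{align*}
\overline w(t)&\geq\sqrt{\frac2\pi}\,\lambda\int_0^1(1-u)^2e^{-\lambda^2u^2/2}\,du\\
&\geq\sqrt{\frac2\pi}\,\lambda\int_0^1(1-u)^2\Big(1-\frac{u^2}{2}\Big)du=\frac{19}{60}\sqrt{\frac2\pi}\,\lambda\geq\frac\lambda4.
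\end{align*}
Since $m\geq2n/3$, we have $\lambda/4\geq\sqrt{nt/12}$, and \eqref{wmean} follows.\smallskip

\emph{Step 5.} Differentiating $a$ and integrating by parts, we find
\[
a'(t)=-\int_M\int_M\langle\nabla_xH(x,y,t),\nabla F_y(x)\rangle\,d\mu(x)\,d\mu(y).
\]
Now $|\nabla F_y|^2=1-F_y^2$ almost everywhere, and $H\,d\mu\,d\mu$ is a probability measure on $M\times M$. The Cauchy--Schwarz inequality, applied as in the Cram\'er--Rao bound, and then Jensen's inequality and \eqref{twosided}, give
\begin{align*}
a'(t)^2&\leq\int_MQ\,d\mu\cdot\int_M\int_M(1-F_y^2)\,H\,d\mu\,d\mu\\
&\leq(n-\overline w)\,b\,(1-a^2)\leq(n-\overline w)\,b\,(1-e^{-2nt}).
\end{align*}
The function $x\mapsto x/(1-e^{-2xt})$ is increasing, so
\[
b=\frac{m\,e^{-2mt}}{1-e^{-2mt}}\leq\frac{n\,e^{-2nt}e^{2t}}{1-e^{-2nt}}.
\]
Using also $n-\overline w\leq ne^{-\overline w/n}$, we arrive at
\[
-a'(t)\leq ne^{-nt}\exp\Big(t-\frac{\overline w(t)}{2n}\Big).
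\]
Write $\sigma=nt$ and $Z(\sigma)=\sqrt\sigma/7-\sigma$. On $[0,1/49]$ we have $Z\geq0$, and \eqref{wmean} gives
\[
-a'(t)\leq ne^{-\sigma}e^{-Z(\sigma)/n}.
\]
We integrate up to $T=1/(49n)$ and use the second inequality in \eqref{twosided}:
\[
\delta\geq a(T)-e^{-nT}=\int_0^T\big(a'(t)+ne^{-nt}\big)\,dt\geq\int_0^{1/49}e^{-\sigma}\big(1-e^{-Z(\sigma)/n}\big)\,d\sigma.
\]
Finally, $1-e^{-x}\geq xe^{-x}$, and $\sigma+Z(\sigma)/n\leq\sqrt\sigma/7\leq1/49$ on this interval. Therefore
\[
\delta\geq\frac{e^{-1/49}}{n}\int_0^{1/49}Z(\sigma)\,d\sigma=\frac{e^{-1/49}}{14406\,n}>\frac{1}{15000\,n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The upper bound is Theorem \ref{th_gap}, and $R_n>\pi/2$ by Theorem \ref{th_ex}. As $\pi/2>\pi-5/3$, this settles $n=3$. For $n\geq4$, the product
\[
M_n=\Sph^2_+\Big(\frac{1}{\sqrt m}\Big)\times\Sph^{m-1}\Big(\sqrt{\frac{m-2}{m}}\Big)
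\]
has dimension $n$, satisfies $\Ric=m$, and has totally geodesic boundary. The square of the radius is additive under Riemannian products, so
\begin{equation}\label{prodrad}
\rad M_n=\pi\sqrt{\frac{1}{4m}+\frac{m-2}{m}}=\pi\sqrt{1-\frac{7}{4m}}.
\end{equation}
Since $m\geq3$ and $m\geq3n/4$,
\[
\pi-\rad M_n\leq\frac{7\pi}{4m\big(1+\sqrt{5/12}\big)}<\frac{3.4}{m}<\frac5n.\qedhere
\]
\end{proof}

\begin{remark}\label{rem_area}
Deng and Kapovitch also ask in \cite[\S1.1]{DK} whether the boundary volume of a non-collapsed $\mathrm{RCD}$ space of radius $R$ is at most that of the ball of radius $R$ in the model space. Under \eqref{hyp} this would read
\begin{equation}\label{DKarea}
|\partial M|\leq|\Sph^m|\sin^m(\rad M).
\end{equation}
The manifolds $M_n$ violate \eqref{DKarea} for every $n\geq4$. Indeed,
\[
\frac{|\partial M_n|}{|\Sph^m|}=\frac{2\pi}{\sqrt m}\Big(\frac{m-2}{m}\Big)^{\frac{m-1}{2}}\frac{|\Sph^{m-1}|}{|\Sph^m|}.
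\]
For $m=3$ this equals $4/(3\sqrt3)>0.76$, whereas \eqref{prodrad} gives $\sin^3(\rad M_4)<\cos^3(0.45)<0.74$. For $m\geq4$ we have
\[
\frac{|\Sph^m|}{|\Sph^{m-1}|}=\int_{-\pi/2}^{\pi/2}\cos^{m-1}r\,dr\leq\sqrt{\frac{2\pi}{m-1}},\qquad\Big(\frac{m-2}{m}\Big)^{\frac{m-1}{2}}\geq e^{-3/2}.
\]
So the ratio is at least $e^{-3/2}\sqrt{3\pi/2}>1/4$, whereas $\rad M_n\geq3\pi/4$ gives $\sin^m(\rad M_n)\leq1/4$.

Thus, for a positive Ricci lower bound, the restriction $R\leq\pi/2$ has to be added to the question. With that restriction, and for non-positive lower bounds, our examples do not decide it. They are also consistent with X. Wang's conjecture, \cite{Wa}, that \eqref{hyp} implies $|\partial M|\leq|\Sph^m|$.
\end{remark}

\end{document}
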